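\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{intro-main}{Theorem \ref{main}}

\newcommand{\Rs}{\mathcal{R}_s}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bkap}{\boldsymbol{\kappa}}

\begin{document}

\title[A counting proof for complementary edge ideals]{A counting proof of the degree bound for symbolic Rees algebras of complementary edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $I_c(G)$ be the complementary edge ideal of a finite simple graph $G$. Ficarra, Moradi and Muta proved that the symbolic Rees algebra of $I_c(G)$ is generated in degrees $1,2,3,4$ and $6$. We give a short proof by counting. The exponent vector of a minimal generator of $I_c(G)^{(k)}$ is cut canonically into blocks of weight one or two, and a single linear inequality decides whether a sum of blocks gives an element of the algebra. Balancing this inequality produces the degrees $3=1+2$, $4=2+2$ and $6=2+2+2$. From the same decomposition we recover their description of all the minimal generators of the algebra.
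\end{abstract}

\maketitle

\section{Introduction}

The squarefree monomial ideals generated in degree $n-2$ in the polynomial ring $S=K[x_1,\dots,x_n]$ over a field $K$ are parametrized by the simple graphs on $[n]$. The ideal attached to a graph $G$ is its \emph{complementary edge ideal}
$$I_c(G)=\big(x_1\cdots x_n/(x_ix_j):\ \{i,j\}\in E(G)\big).$$
The study of these ideals began with the work of Ficarra and Moradi \cite{FM} and of Hibi, Qureshi and Saeedi Madani \cite{HQS}. The regularity of their symbolic powers has since been computed by Hien and Kumar \cite{HK} and by Ficarra, Moradi and Muta \cite{FMM2}.

For a squarefree monomial ideal $I$, the symbolic Rees algebra $\Rs(I)=\bigoplus_{k\geq0}I^{(k)}t^k$ is finitely generated, as Lyubeznik \cite{L} showed, and one may ask in which degrees its generators lie. Herzog, Hibi and Trung \cite[Theorem 5.1]{HHT} proved that degrees $1$ and $2$ suffice for the cover ideal of a graph. For complementary edge ideals the question was answered by Ficarra, Moradi and Muta \cite[Theorem 3.3]{FMM}. The purpose of this paper is to give a simpler proof of their result.

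\begin{intro-main}
Let $G$ be a graph on $[n]$ and $I=I_c(G)$. Then
$$\Rs(I)=S[It,\,I^{(2)}t^2,\,I^{(3)}t^3,\,I^{(4)}t^4,\,I^{(6)}t^6].$$
In particular, $I^{(5)}=I\,I^{(4)}+I^{(2)}I^{(3)}$, and $I^{(k)}=\sum_{p=1}^6I^{(p)}I^{(k-p)}$ for $k\geq7$.
\end{intro-main}

The only earlier proof known to us is the one in \cite{FMM}. It takes a monomial $\bx^\ba\in I^{(k)}$ with $k\geq 7$, constructs one factor of it, and checks both the factor and the quotient. Six configurations of the three smallest exponents are distinguished. One is settled by direct estimates. In each of the other five, the factor has exponents $|T\cap[a_i]|$ for a specially chosen set $T\subseteq[k]$ that is stable under the reflection $s\mapsto k+1-s$.

We keep two ideas from \cite{FMM}, namely these reflection-stable sets and the role of the three smallest exponents. The new point is that no set has to be constructed. We cut $\ba$ along \emph{all} the orbits of the reflection at once, and call the pieces blocks. For each block only one inequality is in doubt. If some block violates it, then no block satisfies it with more than one unit to spare, so every deficit can be filled exactly, one unit at a time. This count replaces the six cases and their verification, and it applies to every $k\geq1$. The blocks themselves are a form of rounding at two symmetric thresholds, a device familiar from the half-integrality of the fractional vertex cover problem; for that property see \cite{NT}.

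Section~\ref{sec-rees} contains the proof of Theorem~\ref{main}. In Section~\ref{sec-generators} we deduce the graph-theoretic description of the minimal generators of degrees $6$, $4$, $3$ and $2$, which is also due to Ficarra, Moradi and Muta \cite[Theorems 3.5, 3.7, 3.10 and 3.13]{FMM}. The explicit factorizations used there are theirs, as is the use of inequalities that hold with equality; we shorten the arguments by treating the degrees together as far as possible. No result of \cite{FMM} is assumed. We do not revisit its applications to cycles and complete multipartite graphs.

\section{Preliminaries}

In this section we fix notation and translate the problem into linear inequalities. As in \cite{FMM}, the graph $G$ on $[n]$ is simple and has no isolated vertices. We put $I=I_c(G)$ and assume $n\geq3$, since $I=S$ when $n=2$. A \emph{non-edge} is a $2$-subset of $[n]$ that is not in $E(G)$, and a \emph{triple} is any $3$-subset of $[n]$. For $F\subseteq[n]$ and $\ba\in\mathbb{N}^n$, let
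$$P_F=(x_i:i\in F),\qquad \bx_F=\prod_{i\in F}x_i,\qquad \bx^\ba=\prod_{i=1}^nx_i^{a_i},\qquad \ba(F)=\sum_{i\in F}a_i.$$
Vectors are compared componentwise.

We use the standard fact that the $k$-th symbolic power of a squarefree monomial ideal is the intersection of the ideals $P_F^k$, taken over all primes $P_F$ containing the ideal; see \cite[Section 1.4]{HH}. Now $P_F\supseteq I$ if and only if $F$ is contained in no edge, that is, $F$ is a non-edge or $|F|\geq3$ (compare \cite[Theorem 2.1]{FM} and \cite[Theorem 1.1]{HQS}). Hence $\bx^\ba\in I^{(k)}$ if and only if
\begin{equation}\label{cover}
\ba(F)\geq k\quad\text{for every non-edge and every triple }F.
\end{equation}

A vector $\ba\in\mathbb{N}^n$ satisfying \eqref{cover} is called a \emph{$k$-cover}. A non-edge or a triple $F$ is \emph{tight} for it if $\ba(F)=k$. A $k$-cover is \emph{minimal} if no smaller vector is a $k$-cover, or equivalently, if every $i$ with $a_i>0$ lies in a tight set. In particular, the entries of a minimal $k$-cover are at most $k$.

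A $k$-cover \emph{splits as $p+q$}, where $p,q\geq1$ and $p+q=k$, if it is the sum of a $p$-cover and a $q$-cover. Thus, for $k\geq1$, the monomial $\bx^\ba t^k$ is a minimal generator of the $S$-algebra $\Rs(I)$ exactly when $\ba$ is a minimal $k$-cover that does not split.

\section{Symbolic Rees algebra of $I_c(G)$}\label{sec-rees}

In this section we introduce the blocks of a vector and use them to prove the degree bound.

Let $k\geq1$ and $\ba\in\{0,\dots,k\}^n$. The reflection $s\mapsto k+1-s$ partitions $[k]$ into orbits of size one or two. To each orbit $O$ we attach a \emph{block} $\bv\in\mathbb{N}^n$ of \emph{weight} $d=|O|$, given by
$$v_i=|\{s\in O:\ s\leq a_i\}|.$$
Blocks coming from different orbits are counted separately, even if they are equal as vectors. The blocks add up to $\ba$, and their weights add up to $k$.

\begin{lemma}\label{blocks}
Let $\bv$ be a block of $\ba$ of weight $d$, and let $i,j\in[n]$.
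\begin{enumerate}
\item[\textup{(a)}] If $a_i\leq a_j$, then $v_i\leq v_j$.
\item[\textup{(b)}] If $a_i+a_j\geq k$, then $v_i+v_j\geq d$.
\item[\textup{(c)}] If $a_i+a_j\leq k$, then $v_i+v_j\leq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. Reflecting $O$ gives $v_j=|\{s\in O:s>k-a_j\}|$. The sets $\{s\in O:s\leq a_i\}$ and $\{s\in O:s>k-a_j\}$ cover $O$ in case (b), and are disjoint in case (c).
\end{proof}

\begin{thm}\label{main}
Let $G$ be a graph on $[n]$ and $I=I_c(G)$. Then
$$\Rs(I)=S[It,\,I^{(2)}t^2,\,I^{(3)}t^3,\,I^{(4)}t^4,\,I^{(6)}t^6].$$
In particular, $I^{(5)}=I\,I^{(4)}+I^{(2)}I^{(3)}$, and $I^{(k)}=\sum_{p=1}^6I^{(p)}I^{(k-p)}$ for $k\geq7$.
\end{thm}

\begin{proof}
Let $\ba$ be a minimal $k$-cover, and label the vertices so that $a_1\leq\dots\leq a_n$. Define the \emph{excess} of a block $\bv$ of weight $d$ to be
$$e=v_1+v_2+v_3-d.$$
A group of blocks with total weight $p$ and nonnegative total excess adds up to a $p$-cover. Indeed, the inequalities for non-edges hold by Lemma~\ref{blocks}(b), and by Lemma~\ref{blocks}(a) the inequality for $\{1,2,3\}$ implies those for all other triples. So it suffices to partition the blocks into such groups with $p\in\{1,2,3,4,6\}$.

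If $a_2+a_3\geq k$, then every block has $e\geq0$ by Lemma~\ref{blocks}(b), and forms a group by itself. Otherwise, Lemma~\ref{blocks}(a) and (c) give $2v_1\leq v_2+v_3\leq d$ for every block, whence
\begin{equation}\label{key}
-d\ \leq\ e\ \leq\ v_1\ \leq\ d/2\ \leq\ 1.
\end{equation}
Thus every block of positive excess has excess $1$ and weight $2$. The excesses add up to $a_1+a_2+a_3-k\geq0$. We can therefore group each block of excess $e<0$ with $|e|$ blocks of positive excess, using no block twice. Such a group has total excess $0$ and total weight $d+2|e|$, which is $3$, $4$ or $6$ because $1\leq|e|\leq d\leq2$. Each remaining block forms a group by itself.

This proves the first equality. The others follow from it by taking the component of degree $5$, or of degree $k\geq7$.
\end{proof}

The proof also works if $G$ is allowed to have isolated vertices. Such a vertex $i$ adds the condition $a_i\geq k$ to \eqref{cover}, and then $v_i=d$ for every block, so every group inherits the condition.

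The bound $6$ is attained by the graph in \cite[Example 3.4]{FMM}, which also illustrates the grouping.

\begin{ex}
Let $G$ be the graph on $[7]$ whose non-edges are the three pairs in $\{5,6,7\}$. The $6$-cover $\ba=(2,2,2,2,3,3,3)$ has the blocks
$$(1,1,1,1,1,1,1),\qquad(1,1,1,1,1,1,1),\qquad(0,0,0,0,1,1,1).$$
Their excesses are $1$, $1$ and $-2$, so they form one group. All triples in $[4]$ and all non-edges are tight, hence $\ba$ is minimal. These sets would remain tight for a $p$-cover occurring in a splitting of $\ba$. Its entries would then be $p/3$ on $[4]$ and $p/2$ on $\{5,6,7\}$, which is impossible for $1\leq p\leq5$. So $\bx^\ba t^6$ is a minimal generator of $\Rs(I)$.
\end{ex}

The grouping also determines the smallest exponents of a minimal generator.

\begin{cor}\label{smallest}
Let $\bx^\ba t^k$ be a minimal generator of $\Rs(I)$ with $k\geq3$. Then $k$ is $3$, $4$ or $6$, and the three smallest entries of $\ba$ are $(1,1,1)$, $(1,1,2)$ or $(2,2,2)$, respectively.
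\end{cor}

\begin{proof}
Since $\ba$ does not split, the proof of Theorem~\ref{main} puts all its blocks in one group. As $k\geq3$, this group consists of a block $\bv$ of weight $d$ and excess $e<0$, together with $|e|$ blocks of excess $1$. By \eqref{key}, each of the latter has first entry $1$, and so begins with $(1,1,1)$. For $k=3,4,6$ we have $(d,|e|)=(1,1),(2,1),(2,2)$, respectively. Since $v_1+v_2+v_3=d-|e|$, the block $\bv$ accordingly begins with $(0,0,0)$, $(0,0,1)$, $(0,0,0)$.
\end{proof}

\section{Minimal generators}\label{sec-generators}

In this section we recover the list of minimal generators of $\Rs(I)$ found in \cite{FMM}. We first describe the minimal covers allowed by Corollary~\ref{smallest}, and then decide which of them split.

We write $N(i)$ for the set of neighbors of a vertex $i$. For $A\subseteq[n]$, let $G_A$ be the induced subgraph on $A$, let $(G_A)^c$ be its complement, and let $\Gamma(A)=\bigcap_{i\in A}N(i)$ be the set of common neighbors of $A$.

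\begin{lemma}\label{candidates}
The minimal $k$-covers whose three smallest entries are as in Corollary~\textup{\ref{smallest}} are the exponent vectors of the following monomials, where $B=\Gamma(A)$ and $C=[n]\setminus(A\cup B)$.
\begin{enumerate}
\item[\textup{(a)}] For $k=6$: $\bx_A^2\bx_B^3\bx_C^4$, where $A$ is a clique, $|A|\geq3$, and $(G_B)^c$ has no isolated vertex.
\item[\textup{(b)}] For $k=4$: $\bx_A\bx_B^2\bx_C^3$, where $A$ is an edge and $B\neq\emptyset$.
\item[\textup{(c)}] For $k=3$: $\bx_A\bx_{[n]\setminus A}^2$, where $A$ is a maximal clique and $|A|\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ba$ be a vector with the prescribed smallest entries $\alpha\leq\beta\leq\gamma$. Since $\alpha+\beta+\gamma=k$, all triples satisfy \eqref{cover}, and $i$ lies in a tight triple exactly when $a_i\leq\gamma$. Hence $\ba$ is a minimal $k$-cover if and only if
\begin{enumerate}
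\item[(i)] any two distinct vertices $i,j$ with $a_i+a_j<k$ are adjacent, and
\item[(ii)] every $i$ with $a_i>\gamma$ lies in a non-edge $\{i,j\}$ with $a_j=k-a_i$.
\end{enumerate}
Condition (ii) forces all entries to be at most $k-\alpha$. For $k\in\{4,6\}$, we may thus partition $[n]$ into the sets $A,B,C$ on which $\ba$ equals $\alpha,\alpha+1,\alpha+2$. Then (i) says that $A$ is a clique and $B\subseteq\Gamma(A)$. Condition (ii) says that $C\cap\Gamma(A)=\emptyset$ and, for $k=6$ only, that every vertex of $B$ lies in a non-edge contained in $B$. For $k=3$ the entries are $1$ and $2$; here (i) says that $A=\{i:a_i=1\}$ is a clique, and (ii) says that it is maximal. Finally, the prescribed smallest entries amount to $|A|\geq3$ for $k\in\{3,6\}$, and to $|A|=2$ and $B\neq\emptyset$ for $k=4$.
\end{proof}

To exhibit splittings we use three kinds of covers, each immediate from \eqref{cover}:
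\begin{itemize}
\item for an edge $F$, the $1$-cover $\beps_F$ equal to $0$ on $F$ and $1$ elsewhere;
\item for a vertex $i$, the $2$-cover $\bsig_i$ equal to $0$ at $i$, to $1$ on $N(i)$, and to $2$ elsewhere;
\item for a clique $Q$, the $3$-cover $\bkap_Q$ equal to $1$ on $Q$ and $2$ elsewhere.
\end{itemize}
To rule out splittings we use two observations. Let $\ba=\bb+\bc$ be a splitting as $p+q$, with $\bb$ the $p$-cover.
\begin{enumerate}
\item[(T1)] If $F$ is tight for $\ba$, then $\bb(F)=p$. This holds because $\bb(F)\geq p$ and $\bc(F)\geq q$.
\item[(T2)] If $|A|\geq4$ and all triples in $A$ are tight for $\ba$, then $3$ divides $p$. Indeed, applying (T1) to triples that differ in one vertex shows that $\bb$ is constant on $A$.
\end{enumerate}

Following \cite{FMM}, we call a triangle \emph{split-dominating} if its vertices can be named $i,j,\ell$ so that $[n]=N(i)\cup(N(j)\cap N(\ell))$. The graph with no vertices counts as bipartite.

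\begin{thm}\label{six}
The minimal generators of $\Rs(I)$ of degree $6$ are the monomials $\bx_A^2\bx_B^3\bx_C^4t^6$, with $B=\Gamma(A)$ and $C=[n]\setminus(A\cup B)$, such that
\begin{enumerate}
\item[\textup{(i)}] $A$ is a clique with $|A|\geq4$, or a triangle that is not split-dominating, and
\item[\textup{(ii)}] $(G_B)^c$ is not bipartite and has no isolated vertex.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\ba$ be as in Lemma~\ref{candidates}(a). By Theorem~\ref{main}, every $5$-cover splits as $1+4$ or $2+3$. So if $\ba$ splits, then it splits as $3+3$ or $2+4$.

We claim that $\ba$ splits as $3+3$ if and only if $(G_B)^c$ is bipartite. For a summand $\bb$, (T1) gives $b_i+b_j=3$ on each non-edge $\{i,j\}\subseteq B$, so the parity of $b_i$ defines a bipartition. Conversely, if $B$ is the disjoint union of two possibly empty cliques $B_1$ and $B_2$, then $\ba=\bkap_{A\cup B_1}+\bkap_{A\cup B_2}$.

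It remains to show that $\ba$ splits as $2+4$ if and only if $A$ is a split-dominating triangle. Let $\bb$ be the $2$-cover in such a splitting. By (T2) and (T1), $|A|=3$ and $\bb(A)=2$, so we may write $A=\{1,2,3\}$ with $b_1\neq b_2=b_3$. A non-edge $\{i,j\}$ with $i\in A$ has $j\in C$, so it is tight and $b_j=2-b_i$. Thus no vertex forms a non-edge both with $1$ and with one of $2,3$, which means that $[n]=N(1)\cup(N(2)\cap N(3))$. Conversely, suppose that $A=\{1,2,3\}$ and that this equality holds. The vector $\ba-\bsig_1$ equals $1$ on the edge $\{2,3\}$, equals $3$ on $C\cap N(1)$, and equals $2$ on the remaining vertices, all of which are adjacent to both $2$ and $3$. Hence it is a $4$-cover.
\end{proof}

An edge $\{r,s\}$ is \emph{dominating} if $N(r)\cup N(s)=[n]$.

\begin{thm}\label{four}
The minimal generators of $\Rs(I)$ of degree $4$ are the monomials $\bx_A\bx_B^2\bx_C^3t^4$ such that $A$ is a non-dominating edge, $B=\Gamma(A)$ contains a non-edge, and $C=[n]\setminus(A\cup B)$.
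\end{thm}

\begin{proof}
Let $\ba$ be as in Lemma~\ref{candidates}(b), with $A=\{r,s\}$. If $B$ is a clique, then $\ba=\beps_A+\bkap_{A\cup B}$. If $A$ is dominating, then $\ba=\bsig_r+\bsig_s$.

Now suppose that $B$ contains a non-edge $\{i,j\}$ and that $\ba=\bb+\bc$ splits as $p+q$. The sets $\{r,s,i\}$, $\{r,s,j\}$ and $\{i,j\}$ are tight, so (T1) gives $b_i=b_j=b_r+b_s=p/2$. Hence $p=q=2$, and we may assume that $b_r=0$ and $b_s=1$, so that $c_s=0$. A vertex $\ell\notin N(r)\cup N(s)$ would satisfy $b_\ell\geq2$ and $c_\ell\geq2$, whereas $a_\ell\leq3$. So $A$ is dominating.
\end{proof}

A \emph{cone vertex} is a vertex adjacent to all the others.

\begin{thm}\label{three}
The minimal generators of $\Rs(I)$ of degree $3$ are the monomials $\bx_A\bx_{[n]\setminus A}^2t^3$ such that $A$ is a maximal clique which has at least four vertices, or has three vertices none of which is a cone vertex.
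\end{thm}

\begin{proof}
Let $\ba=\bkap_A$ be as in Lemma~\ref{candidates}(c). If $|A|=3$ and $i\in A$ is a cone vertex, then $\ba=\beps_{A\setminus\{i\}}+\bsig_i$. Conversely, let $\ba=\bb+\bc$ split as $1+2$. By (T2) and (T1), we may write $A=\{1,2,3\}$ with $(b_1,b_2,b_3)=(1,0,0)$, so that $c_1=0$. For $j\notin A$, the triple $\{2,3,j\}$ gives $b_j\geq1$. Hence $c_1+c_j\leq1$, and $\{1,j\}$ is an edge. Thus $1$ is a cone vertex.
\end{proof}

Degree $2$ is read off directly from \eqref{cover}.

\begin{thm}\label{two}
The minimal generators of $\Rs(I)$ of degree $2$ are
\begin{enumerate}
\item[\textup{(i)}] the monomials $\bx^{\bsig_i}t^2$ with $|N(i)|\geq3$, and
\item[\textup{(ii)}] the monomial $\bx_{[n]}t^2$, provided that $G$ has no cone vertex and, if $n=4$, no two disjoint edges.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\ba$ be a $2$-cover. If $\ba$ vanishes on a pair $F$, then $F$ is an edge and $\ba\geq2\beps_F$, so $\ba$ splits. If $\ba$ vanishes only at $i$, then $\ba\geq\bsig_i$. If it vanishes nowhere, then $\ba\geq\one=(1,\dots,1)$. So only the $2$-covers $\bsig_i$ and $\one$ need be considered. Note that a $2$-cover splits if and only if it is at least $\beps_F+\beps_{F'}$ for two edges $F,F'$, possibly equal.

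For $\bsig_i$, this means that $i\in F\cap F'$ and $N(i)\subseteq F\cup F'$. Such edges exist exactly when $|N(i)|\leq2$. If $|N(i)|\geq3$, then $\bsig_i$ is also minimal, since every other vertex lies with $i$ in a tight triple or a tight non-edge.

The cover $\one$ is minimal if and only if every vertex lies in a non-edge, that is, $G$ has no cone vertex. It splits if and only if $F\cup F'=[n]$ for two edges $F,F'$. In the absence of a cone vertex such edges must be disjoint, so this happens exactly when $n=4$ and $G$ has two disjoint edges.
\end{proof}

\end{document}
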